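\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{eg}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hesse}{\mathcal{F}_{H}^{4}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Homogeneous and reduced convex foliations of degree $4$]
{An elementary classification of the homogeneous and the reduced convex foliations of degree $4$}
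\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Bedrouni} and \textsc{Mar\'in} proved that in degree four there are five homogeneous convex
foliations and two reduced convex foliations on $\pp$, up to automorphism. We give short, mutually
independent proofs of the two results. The first uses \textsc{Newton} maps, and the second a count of
the intersection points of the twelve invariant lines.
\end{abstract}

\maketitle

\section*{Introduction}

A foliation on $\pp$ is \textsl{convex} when every leaf with an inflection point is contained in a
line. A foliation of degree $d\geq1$ has at most $3d$ invariant lines \cite{Per01}. Those with exactly
$3d$ are convex, and are called \textsl{reduced convex}. Two examples are the \textsc{Fermat} foliation
$\F_0^d$ of degree $d\geq2$ and the \textsc{Hesse} pencil $\Hesse$ of degree $4$, given respectively by
\[
(x^d-x)\dd y-(y^d-y)\dd x
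\qquad\text{and}\qquad
\omega_H=(2x^3-y^3-1)y\,\dd x+(2y^3-x^3-1)x\,\dd y .
\]
\textsc{Mar\'in} and \textsc{Pereira} listed these and two more, of degrees $5$ and $7$, and asked
whether the list is complete \cite[Problem~9.1]{MP13}. It is complete in degree $2$ by \cite{FP15} and
in degree $3$ by \cite{BM18}. \textsc{Bedrouni} and \textsc{Mar\'in} \cite{BM20} settled degree $4$ with
the next two theorems. The first concerns \textsl{homogeneous} foliations, those preserved by the
homotheties of some affine chart.

\begin{thmalph}[\cite{BM20}]\label{thm:A}
The $1$-forms
\begin{enumerate}
\item[\texttt{1.}] $\omega_1=y^4\dd x-x^4\dd y$,
\item[\texttt{2.}] $\omega_2=y^3(2x-y)\dd x+x^3(x-2y)\dd y$,
\item[\texttt{3.}] $\omega_3=y^2(6x^2+4xy+y^2)\dd x-x^3(x+4y)\dd y$,
\item[\texttt{4.}] $\omega_4=y^3(4x+y)\dd x+x^3(x+4y)\dd y$,
\item[\texttt{5.}] $\omega_5=y^2(6x^2+4xy+y^2)\dd x+3x^4\dd y$
\end{enumerate}
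define convex foliations, and each homogeneous convex foliation of degree four is conjugate under
$\mathrm{Aut}(\pp)$ to exactly one of them.
\end{thmalph}

\begin{thmalph}[\cite{BM20}]\label{thm:B}
A foliation of degree four on $\pp$ is reduced convex if and only if it is conjugate under
$\mathrm{Aut}(\pp)$ to $\F_0^4$ or to $\Hesse$.
\end{thmalph}

In \cite{BM20}, Theorem~\ref{thm:B} is deduced from Theorem~\ref{thm:A}. The foliation is degenerated to
a homogeneous one along each invariant line, and the \textsc{Camacho-Sad} indices of the five models are
compared. The \textsc{Fermat} foliation is then recognized by a result of \cite{BM18}, and the
\textsc{Hesse} pencil by solving for the $21$ coefficients of a $1$-form. The same strategy is used in
degree $5$ in \cite{BM21}.

Our proof needs none of these steps. Let $t_k$ be the number of points lying on exactly $k$ invariant
lines. Double counting gives
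\[
t_3=3t_5,
\]
and a parity argument excludes $t_5=1$. In each of the cases $t_5\geq2$ and $t_5=0$ a group of order three
appears and determines the foliation, which is $\F_0^4$ in the first case and $\Hesse$ in the second.

Theorem~\ref{thm:A} amounts to classifying the rational maps of degree four whose critical points are all
fixed. These were found by an exhaustive algebraic search in \cite{CGNPP15}. The proof in \cite{BM20}
treats five ramification types, taking two from \cite{BM18}, two from \cite{CGNPP15}, and solving a
polynomial system for the last. The maps can also be counted through their correspondence with planar
graphs \cite{CGNPP15,Hlu19}, which relies on \textsc{Thurston}'s characterization of rational maps. Here
two degree counts show that there are at most five classes, and it only remains to differentiate the five
examples.

The only results on foliations that we use without proof are the three general facts of
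\S\ref{sec:facts}. Several of our lemmas have antecedents, which are indicated where they occur.

\section{Preliminaries}

\subsection{Singular points and invariant lines}\label{sec:facts}

Let $\F$ be a foliation of degree $d\geq1$ on $\pp$. In an affine chart it is defined by a vector field
$\X=P\partial_x+Q\partial_y$, or by the $1$-form $Q\dd x-P\dd y$, where $P$ and $Q$ are coprime
polynomials. We write $D\X$ for the Jacobian matrix of $(P,Q)$ and put $\R=x\partial_x+y\partial_y$. A
singular point is \textsl{non-degenerate} if $D\X$ is invertible there. Two invariant lines always meet
at a singular point. A line through the origin is invariant exactly when $\det(\R,\X)=xQ-yP$ vanishes on
it.

For the following standard facts, see \cite[Chapter~2]{Bru15} and, for the third, \cite{Per01}.
\begin{enumerate}
\item[(F1)] The line at infinity is invariant if and only if $P$ and $Q$ have degree at most $d$.
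\item[(F2)] If all the singular points are non-degenerate, there are $d^2+d+1$ of them, and each
invariant line contains $d+1$ of them.
\item[(F3)] The polynomial
\[
I=P\,\X(Q)-Q\,\X(P)=\det(\X,D\X\cdot\X)
\]
is the affine equation of an effective divisor of degree $3d$ on $\pp$, the \textsl{inflection divisor},
which does not depend on the chart. This divisor contains every invariant line, and $\F$ is convex if and
only if it has no other component.
\end{enumerate}
In particular, the inflection divisor of a reduced convex foliation is the sum of its invariant lines,
each with multiplicity one.

\begin{eg}\label{eg:models}
The foliation $\F_0^4$ leaves invariant the twelve lines
$xyz(x^3-z^3)(y^3-z^3)(x^3-y^3)=0$. Since $\omega_H=x^2y^2\,\dd\big((x^3+y^3+1)/xy\big)$, the foliation
$\Hesse$ is tangent to the pencil spanned by $x^3+y^3+z^3$ and $xyz$. If $u^3=v^3=1$, then $ux+vy+z$
divides $x^3+y^3+z^3-3uv\,xyz$. Hence $\Hesse$ leaves invariant the twelve lines
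\begin{equation}\label{eq:hesse}
xyz\prod_{u^3=v^3=1}(ux+vy+z)=0 .
\end{equation}
Both foliations are therefore reduced convex.
\end{eg}

\subsection{Homogeneous foliations and rational maps}

A rational map $f$ of degree $d\geq2$ of the \textsc{Riemann} sphere has $d+1$ fixed points, counted with
multiplicity. The multiplicities $k_1\geq\dots\geq k_n$ of its critical points satisfy $k_i\leq d-1$ and
$\sum k_i=2d-2$, so $n\geq2$. We call $(k_1,\dots,k_n)$ the \textsl{type} of $f$. The map is
\textsl{critically fixed} if it fixes all its critical points. These are then simple fixed points,
because their multiplier is $0\neq1$.

A homogeneous foliation $\cH$ of degree $d$ is given in a suitable chart by coprime homogeneous
polynomials $P,Q$ of degree $d$. By (F1) the line at infinity is invariant. The slope of $\cH$ along the
line $y=zx$ is
\[
f_{\cH}(z)=Q(1,z)/P(1,z).
\]
Every rational map of degree $d$ comes in this way from exactly one $\cH$, and linear changes of $(x,y)$
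correspond to \textsc{M\"obius} conjugations of $f_{\cH}$. The following dictionary goes back to
\cite{BM18}.

\begin{lem}\label{lem:dictionary}
Let $d\geq2$. The foliation $\cH$ is convex if and only if $f_{\cH}$ is critically fixed. Two homogeneous
convex foliations are conjugate under $\mathrm{Aut}(\pp)$ if and only if their maps are conjugate.
\end{lem}

\begin{proof}
\textsc{Euler}'s identity $d\cdot\X=D\X\cdot\R$ gives $d\cdot I=\det(D\X)\det(\R,\X)$. The lines of
$\det(D\X)=0$ correspond to the critical points of $f_{\cH}$. Those of $\det(\R,\X)=0$ correspond to its
fixed points, and are the invariant lines through the origin. The first assertion now follows from (F3).

A critically fixed map has two simple fixed points, hence at least three distinct fixed points. So at
least three invariant lines pass through the origin. The only other invariant line is the line at
infinity, since any further one would have infinitely many images under homotheties. A conjugacy between
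two homogeneous convex foliations must therefore respect the origin and the line at infinity, that is, be
linear.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

We begin with two lemmas valid in any degree $d\geq2$. The first is a case of the familiar rigidity of
covers with three branch points. For foliations, the case of three critical points is obtained in
\cite[Theorem~3.1]{PF25} by solving a linear system.

\begin{lem}\label{lem:three}
A critically fixed map with at most three critical points is determined up to conjugation by its type.
\end{lem}

\begin{proof}
If there are two critical points, both have multiplicity $d-1$. Placing them at $0$ and $\infty$ gives
$cz^d$, which is conjugate to $z^d$.

Let $f$ and $g$ be critically fixed of type $(k_1,k_2,k_3)$. After conjugation, both have a critical point
of multiplicity $k_i$ at $c_i$, for the same three points $c_1,c_2,c_3\in\C$. Then
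$f-g=(f-c_i)-(g-c_i)$ vanishes to order at least $k_i+1$ at $c_i$. This rational function has degree at
most $2d$ and at least $\sum(k_i+1)=2d+1$ zeros, so $f=g$.
\end{proof}

The second lemma rests on a special case of \textsc{Head}'s description of \textsc{Newton} maps by their
multipliers \cite{Head}, which we reprove.

\begin{lem}\label{lem:newton}
A critically fixed map $f$ of degree $d$ with at least $d$ distinct critical points is conjugate to
$z-p(z)/p'(z)$, where $p$ is a monic polynomial of degree $d$ with simple roots which vanishes at every
root of $p''$.
\end{lem}

\begin{proof}
Take distinct critical points $c_1,\dots,c_d$. They are simple fixed points, so $f$ has one more fixed
point, which we place at $\infty$. Then $f=z-p/q$, with $p,q$ coprime, $\deg p\leq d$ and
$\deg q\leq d-1$. As $p(c_i)=0$, we may take $p=\prod(z-c_i)$. The conditions $f'(c_i)=0$ say that $q$ and
$p'$ agree at the $d$ points $c_i$. Hence $q=p'$ and $f'=pp''/(p')^2$. A root of $p''$ is thus a zero of
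$f'$ or, if $p'$ also vanishes there, a multiple pole of $f$. In either case it is critical, hence fixed,
hence a root of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:dictionary} we have to classify the critically fixed maps of degree four. Those with at
most three critical points have type $(3,3)$, $(2,2,2)$ or $(3,2,1)$. By Lemma~\ref{lem:three} they form
at most three classes.

The others are given by Lemma~\ref{lem:newton}. An affine substitution in $p$ conjugates $z-p/p'$, and a
constant factor does not change it, so we may assume that $p''=12z^2$ or $p''=12(z^2-1)$. In the first
case $p(0)=0$, so $p=z^4+az$. Here $a\neq0$ because the roots are simple, and rescaling $z$ makes $a=1$.
In the second case $p(\pm1)=0$, so $p=z^4-6z^2+5$. Altogether there are at most five classes.

The maps $f_i$ attached to the forms $\omega_i$ are as follows.
\[
\renewcommand{\arraystretch}{2.2}
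\begin{array}{|c|c|c|c|c|}\hline
i & f_i(z) & f_i'(z) & f_i(z)-z & \text{type}\\\hline
1 & z^4 & 4z^3 & z(z^3-1) & (3,3)\\\hline
2 & \dfrac{z^3(2-z)}{2z-1} & -\dfrac{6z^2(z-1)^2}{(2z-1)^2}
  & -\dfrac{z(z-1)(z^2-z+1)}{2z-1} & (2,2,2)\\\hline
3 & \dfrac{z^2(z^2+4z+6)}{4z+1} & \dfrac{12z(z+1)^3}{(4z+1)^2}
  & \dfrac{z(z+1)(z^2+3z-1)}{4z+1} & (3,2,1)\\\hline
4 & -\dfrac{z^3(z+4)}{4z+1} & -\dfrac{12z^2(z^2+3z+1)}{(4z+1)^2}
  & -\dfrac{z(z+1)(z^2+3z+1)}{4z+1} & (2,2,1,1)\\\hline
5 & -\dfrac{z^2(z^2+4z+6)}{3} & -\dfrac{4z(z^2+3z+3)}{3}
  & -\dfrac{z(z+1)(z^2+3z+3)}{3} & (3,1,1,1)\\\hline
\end{array}
\]
Each $f_i$ fixes $\infty$ and the zeros of $f_i'$, and has no multiple pole in $\C$. So it is critically
fixed. The five types are different, so these maps represent five distinct classes, and there is no other.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

This section depends only on \S\ref{sec:facts}. Throughout, $\F$ is a reduced convex foliation of degree
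$d$, and $\sigma(s)$ is the number of invariant lines through a singular point $s$. We call $s$ double,
triple, and so on, according to the value of $\sigma(s)$.

The first lemma is known (\cite[Lemma~6.8]{BM18} and \cite[Lemma~3.1]{BM20}). We derive it from a single
identity.

\begin{lem}\label{lem:local}
Every singular point $s$ of $\F$ is non-degenerate and satisfies $\sigma(s)\geq2$.
\end{lem}

\begin{proof}
Write $\sigma=\sigma(s)$, and let $\m$ be the ideal of polynomials vanishing at $s$. By (F3), $I$ vanishes
to order exactly $\sigma$ at $s$. Both columns of $I=\det(\X,D\X\cdot\X)$ vanish at $s$, so $\sigma\geq2$.

Take two invariant lines through $s$ as coordinate axes. Then $\X=xa\,\partial_x+yb\,\partial_y$ for some
polynomials $a,b$, and $D\X(s)=\mathrm{diag}(a(s),b(s))$. With $h=b-a$ we have
\[
I=xa\big(yb^2+y\X(b)\big)-yb\big(xa^2+x\X(a)\big)=xy\big(abh+a\X(h)-h\X(a)\big).
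\]
The polynomial $\det(\R,\X)=xyh$ vanishes on the $\sigma$ invariant lines through $s$, so
$h\in\m^{\sigma-2}$. Since $\X$ vanishes at $s$, we also have $\X(h)\in\m^{\sigma-2}$ and $\X(a)\in\m$. If
$a$ belonged to $\m$, the identity would give $I\in\m^{\sigma+1}$, which is false. Thus $a(s)\neq0$, and
by symmetry $b(s)\neq0$.
\end{proof}

Fact (F2) therefore applies, and each invariant line meets the others in exactly $d+1$ points, its
singular points. This is \textsc{Hirzebruch}'s property for line arrangements, as was pointed out in
\cite{BM21}.

Let $s,s'$ be distinct singular points. As $\sigma(s')\geq2$, some invariant line $\ell$ contains $s'$ and
misses $s$. The invariant lines through $s$ cut $\ell$ in $\sigma(s)$ of its $d+1$ singular points.
Consequently
\begin{equation}\label{eq:bound}
\sigma(s)\leq d+1,\quad\text{and if equality holds, the line $(ss')$ is invariant.}
\end{equation}

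The next lemma replaces the characterization of $\F_0^d$ by three radial singularities
\cite[Proposition~6.3]{BM18}. Roots of unity arise in a similar way for line arrangements with two modular
points, see \cite{AD19,HH19}.

\begin{lem}\label{lem:fermat}
If $d\geq3$ and $\sigma=d+1$ at two distinct points, then $\F$ is conjugate to $\F_0^d$.
\end{lem}

\begin{proof}
By \eqref{eq:bound} the line joining the two points is invariant. Send it to infinity, in such a way that
$\F$ has exactly $d$ vertical and $d$ horizontal invariant lines. The equations of the vertical ones
divide $P$, which is nonzero and has degree at most $d$ by (F1). So $P=P(x)$ has degree $d$ and simple
roots. The same holds for $Q=Q(y)$.

The remaining $3d-(2d+1)=d-1$ invariant lines are graphs $y=\varphi(x)$ of affine bijections of $\C$, and
such a graph is invariant if and only if $Q\circ\varphi=\varphi'P$. After an affine change of $y$, one of
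them is $y=x$, so $P$ and $Q$ are the same polynomial in one variable. The $d-1$ maps $\varphi$ are now
precisely the affine symmetries of the vector field $P(x)\partial_x$, so they form a group.

This finite group fixes the barycentre of any of its orbits. Translating $x$ and $y$ by the same constant,
we may assume that it fixes $0$. It then consists of the maps $x\mapsto\zeta x$ with $\zeta^{d-1}=1$. The
relations $P(\zeta x)=\zeta P(x)$ force $P=\alpha x^d+\beta x$, and $\alpha\beta\neq0$ since $P$ has $d$
simple roots. A homothety turns $\X$ into a multiple of $(x^d-x)\partial_x+(y^d-y)\partial_y$.
\end{proof}

The last lemma combines the classical uniqueness of the \textsc{Hesse} arrangement (see
\cite[\S3.1]{BHH87}), of which we include a proof, with a tangency argument used by \textsc{Pereira} and
\textsc{Pirio} \cite{PP10}.

\begin{lem}\label{lem:hesse}
If $d=4$ and every singular point is double or quadruple, then $\F$ is conjugate to $\Hesse$.
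\end{lem}

\begin{proof}
Each invariant line meets the eleven others in five points, so three of these are quadruple and two are
double. There are thus $12\cdot3/4=9$ quadruple points. The four invariant lines through one of them
contain $4\cdot2=8$ others. Hence any two quadruple points are joined by an invariant line.

Take an invariant line $\ell_1$, and let $\ell_2,\ell_3$ be the invariant lines crossing it at its two
double points. The point $\ell_2\cap\ell_3$ is not on $\ell_1$. If it were quadruple, it would be joined
by invariant lines to all five singular points of $\ell_1$, which is absurd. So the three vertices of the
triangle $\ell_1\ell_2\ell_3$ are double, and the other singular points on its sides are quadruple.

Choose coordinates in which this triangle is $xyz=0$. The nine other invariant lines miss the vertices, so
they have equations $ux+vy+z=0$ with $uv\neq0$. The numbers $u$, $v$ and $u/v$ record at which quadruple
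point such a line meets each of the three sides. They therefore range over sets $U$, $V$ and $W$ of three
elements each, and the nine pairs $(u,v)$ fill $U\times V$. It follows that $U=vW$ for every $v\in V$.
Rescale $x$ and $y$ so that $1\in U\cap V$. Then $U=W$, and $vU=U$ for every $v\in V$. This gives
$v\in U$ and, on taking the product of the elements of $U$, $v^3=1$. So $U=V$ is the group of cube roots
of unity, and the invariant lines of $\F$ are the lines \eqref{eq:hesse}.

In the chart $z=1$, the coefficient of $(Q\dd x-P\dd y)\wedge\omega_H$ has degree at most $8$ by (F1). It
vanishes on the eleven affine lines of \eqref{eq:hesse}, since they are invariant by both foliations. So
it is zero, and $\F=\Hesse$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Example~\ref{eg:models}, $\F_0^4$ and $\Hesse$ are reduced convex. Conversely, let $\F$ be reduced
convex of degree four. By Lemma~\ref{lem:local} and (F2) it has $21$ singular points, five on each of its
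twelve invariant lines. Counting incidences and ordered pairs of lines, we get
\[
\sum_s\sigma(s)=12\cdot5=60,\qquad \sum_s\sigma(s)\big(\sigma(s)-1\big)=12\cdot11=132 .
\]
Since $(\sigma-2)(\sigma-4)=\sigma(\sigma-1)-5\sigma+8$, it follows that
\[
\sum_s\big(\sigma(s)-2\big)\big(\sigma(s)-4\big)=132-5\cdot60+8\cdot21=0 .
\]
By Lemma~\ref{lem:local} and \eqref{eq:bound} we have $2\leq\sigma(s)\leq5$. With $t_k$ the number of
points where $\sigma=k$, the last equality therefore reads
\[
t_3=3t_5 .
\]

If $t_5=0$, then $t_3=0$, and $\F$ is conjugate to $\Hesse$ by Lemma~\ref{lem:hesse}. If $t_5\geq2$, then
$\F$ is conjugate to $\F_0^4$ by Lemma~\ref{lem:fermat}.

Suppose finally that $t_5=1$, so that $t_3=3$. Let $s$ be the quintuple point and $\ell$ one of the five
invariant lines through it. The seven invariant lines missing $s$ cross $\ell$ at its four other singular
points, and $1$, $2$ or $3$ of them pass through each. A sum of four odd numbers cannot be $7$, so $\ell$
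contains a triple point. The five choices of $\ell$ give $t_3\geq5$, a contradiction.
\end{proof}

\begin{rem}
In degree three the same count gives $2t_4=\sum_s(\sigma(s)-2)(\sigma(s)-3)=72-4\cdot36+6\cdot13=6$.
Lemma~\ref{lem:fermat} then recovers the result of \cite[Corollary~6.9]{BM18} that every reduced convex
foliation of degree three is conjugate to $\F_0^3$.
\end{rem}

\end{document}
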